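\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Cc}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\title{The Exact Coding Rate in Correlated Block Fading Outside a Logarithmic Range of Length Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter that knows only the fading law codes across \(K\)
correlated Gaussian fading blocks to a receiver with \(d\) antennas.
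Each block has about \(\lambda d\) channel uses, and the error
probability must fall as \(e^{-rd}\). Xu and Zhao found the ratio
\(\lambda_0\) at which positive rates begin. They also found the
optimal rate above a second threshold, which is at least
\(2K\lambda_0\) and can be larger by a factor exponential in \(r\).
What is the rate between the two? We determine it for every
\(\lambda\ge\lambda_0+2+\frac14\log(1+\lambda_0)\), for any number of
blocks, covariance, signal-to-noise ratio and exponent. On every
channel our formula extends beyond the range where sphere packing is
tight. The converse counts pairs of codewords that are close in all
blocks at once. In the remaining interval we locate the rate to within
\(0.56\) nats and sharpen both known bounds near \(\lambda_0\). Its exact
value there stays open. We show that removing the logarithm from our
threshold would improve the order of the Kabatiansky--Levenshtein
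bound for nearly orthogonal vectors.
\end{abstract}

\section{Introduction}\label{sec:intro}
A decoding error on a fading channel has two possible causes, a deep
fade and unusual noise. When the blocks are long, the most likely
combination makes the channel look like one whose capacity is below the
coding rate. A change of measure then gives a tight converse, and the
positions of the codewords play no part. When the blocks are short,
the most likely error confuses just two words. A tight converse must
then show that every code has enough close pairs.

We study this problem in the model of Xu and Zhao \cite{XZ}. There are
\(K\) correlated blocks of length \(L\) and \(d\) receive antennas, with
\(L/d\to\lambda\), and the required error exponent per antenna is \(r\).
Their main formula gives the optimal rate when \(\lambda\) exceeds an
explicit threshold \(\lambda_{\rm XZ}\). They also find the ratio
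\(\lambda_0\) below which the rate is zero, and leave the intermediate
ratios open. In their three-block example the two thresholds are
\(2.92\) and \(44.2\). How much of this range admits an exact formula?

Theorem~\ref{thm:main} gives the rate at all ratios outside an interval
whose length, by Corollary~\ref{cor:window}, is at most
\(2+\frac14\log(1+\lambda_0)\). The constants are absolute. In the
example the upper end moves from \(44.2\) to about \(3.19\). The theorem
applies to all codes under the total energy constraint. It contains
the whole range in which sphere packing meets random coding, and on
every channel it contains a further range in which they differ.

The converse has two new parts. Theorem~\ref{thm:pairs} finds many
pairs with a prescribed correlation in each block, at a rate threshold
that is the sum of one threshold per block. Lemma~\ref{lem:union} uses
Fisher information to turn these pairs into decoding errors.

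We do not determine the rate throughout the remaining interval.
Theorem~\ref{thm:rest} bounds it there, and
Proposition~\ref{prop:barrier} relates a shorter interval to an open
problem on spherical codes.

\subsection{Related work}
The model, the random-coding bound and the reduction to one energy
profile are taken from \cite{XZ}. Random coding meets sphere packing
above a critical rate on the Gaussian channel \cite{Shannon}, on
parallel Gaussian channels \cite[Sec.~7.5]{Gallager} and on large MIMO
channels \cite{Kara}. Merhav \cite{Merhav} gives low-rate achievable
exponents for parallel channels.

For one Gaussian channel without fading, Ashikhmin, Barg and Litsyn
\cite{ABL} bound the error probability through the distance
distribution. Barg and McGregor \cite{BM} and Burnashev \cite{Bur} use
this method to show that random coding is optimal on an interval below
the critical rate; see also \cite{BHL}. We follow their plan of
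counting pairs and then comparing the error with the union bound.
Their estimates concern one sphere and rest on the
Kabatiansky--Levenshtein bound \cite{KL}. Here a codeword lies on a
product of spheres with unequal gains, and the code chooses the radii.
Cohn and de Courcy-Ireland \cite{CdCI} bound a related Gaussian energy
in Euclidean space.

Our threshold for one block is the exponent of the spherical-code
hierarchy of OpenAI \cite{OpenAI}, which improves \cite{KL}. Salmon
\cite{Salmon} evaluates it in elliptic integrals, proves that it is the
exponent of Delsarte's linear program and notes its bosonic form. These
results bound the minimum distance. We need the number of pairs at each
distance, so we give a separate construction and use neither result in
a proof. The idea of bounding codes through a classical--quantum
channel and the pretty good measurement is due to Alrabiah and
Guruswami \cite{AG}, for binary codes. The phases in our construction
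are modeled on rotated Petz maps \cite{Wilde}. An average over rotations
like the one in Section~\ref{sec:all} is used by Zubrilina
\cite[Lemma~6]{Zub} to bound pair counts from above.

\section{The channel and the known bounds}\label{sec:model}
Fix \(K\ge1\), \(\rho>0\) and a positive definite Hermitian
\(K\times K\) matrix \(C\) with unit diagonal. The vectors
\(h_i=(h_{ij})_{j\le K}\), \(1\le i\le d\), are independent \(\CN(0,C)\).
At use \(t\le L\) of block \(j\), antenna \(i\) receives
\(\sqrt{\rho/d}\,h_{ij}x_{jt}\) plus independent \(\CN(0,1)\) noise.
Only the receiver knows the \(h_i\). Every codeword has total energy at
most \(KL\). Fix \(r>0\) and any sequence \(L=L_d\) with
\(L/d\to\lambda\in(0,\infty)\). A rate \(R\) is achievable if there are
codes with \(M\) equiprobable messages and average error \(P_e\) such that
\[
 \liminf_d\frac{\log M}{KL}\ge R,\qquad \liminf_d-\frac{\log P_e}{d}\ge r .
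\]
Write \(\Cc\) for the supremum of these rates. Logarithms are natural.

Let \(\Pc=\{p\in[0,\infty)^K:\sum_jp_j=K\}\) and \(a_j(X)=\rho X_{jj}\).
After combining, block \(j\) is a scalar channel with power gain
\(a_j(X_d)\), where \(X_d=d^{-1}\sum_ih_ih_i^*\). This matrix satisfies a
large-deviation principle at speed \(d\) with rate
\[
 J(X)=\tr(C^{-1}X)-\log\det(C^{-1}X)-K,\qquad X\succ0,
\]
whose sublevel sets are compact \cite[Sec.~III]{XZ}. For \(p\in\Pc\) and
\(t\in[-1,1]^K\) put \(D=\frac{\lambda\rho}2\diag(p_j(1-t_j))\) and
\begin{equation}
 T(p,t)=\log\det(\Id+CD)=\min_{X\succ0}\{J(X)+\tr DX\}.\label{eq:T}
\end{equation}
The minimum is attained at \(X^{-1}=C^{-1}+D\).

We use three further facts from \cite{XZ}. First, two words with block
energies \(Lp_j\) and normalized real inner products \(t_j\) are confused
with probability at most \(e^{-dT(p,t)+o(d)}\), uniformly in \(t\).
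Moreover \(\Cc>0\) exactly when \(\lambda>\lambda_0\), where \(\lambda_0\)
is the ratio at which \(\max_pT(p,0)=r\) \cite[Th.~IV.3 and its proof]{XZ}.

Second, define
\[
 \varphi_s(g,\xi)=s\log(1+g\xi)+1+s-\xi^{-1}-(1+s)\log[(1+s)\xi].
\]
Let \(0<s\le1\), \(p\in\Pc\) and \(\xi_j\ge1/(1+s)\), with equality if
\(p_j=0\). Gaussian words of variance \((1+s)\xi_jp_j\), conditioned on
block energies at most \(Lp_j\), give \cite[Sec.~IV-A]{XZ}
\begin{equation}
 K\lambda s\,\Cc\ge\inf_{X\succ0}\Bigl\{J(X)+\lambda\sum_j
          \varphi_s(a_j(X)p_j,\xi_j)\Bigr\}-r.\label{eq:ach}
\end{equation}

Third, let \(R>0\) be achievable. Along a subsequence there are codes
of rate at least \(R\) and exponent at least \(r\) whose words all have
energy at most \(L(p_j+o(1))\) in block \(j\), for a single \(p\in\Pc\).
One sorts the words into polynomially many energy classes and keeps the
largest \cite[Sec.~IV-B]{XZ}. We call \(p\) a \emph{profile} of \(R\).

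\section{At which ratios is random coding optimal?}\label{sec:main}
For \(s,g\ge0\) and \(a\in(0,\infty)^K\) put
\begin{gather}
 e_s(g)=\max_{\xi>0}\varphi_s(g,\xi),\qquad
 E(s,a)=\max_{p\in\Pc}\sum_je_s(a_jp_j),\label{eq:E}\\
 \Ec(s)=\min_{X\succ0}\{J(X)+\lambda E(s,a(X))\},\qquad
 G=\max_{0<s\le1}\frac{\Ec(s)-r}{K\lambda s}.\label{eq:G}
\end{gather}
We show below that the optimizing \(X\) and \(p\) are unique for \(s>0\).
Let \(I(t)=-\frac12\log(1-t^2)\), and let \(\tau(g)\in[0,1)\) solve
\(g=4\tau/(1-\tau^2)\).

One more function is needed, and it does not depend on the channel.
Define the increasing function \(H\) on \([0,\infty)\) by
\(H(u+u^2)=(1+u)\log(1+u)-u\log u\). A \emph{mode system} consists of
numbers \(\alpha_1,\ldots,\alpha_m>0\) and weights \(w_l\ge0\) with
\(\sum_lw_l\le1\). Put \(A=\diag(\alpha_l)\) and
\(u_l=\sqrt{w_l\alpha_l}\), so that \(A-uu^{\mathsf T}\succeq0\). Its
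\emph{correlation} and \emph{cost} are
\begin{equation}
 \sum_lw_l\sqrt{\frac{\alpha_l}{\alpha_l+1/4}}
 \qquad\text{and}\qquad
 \tr H(A)-\tr H(A-uu^{\mathsf T}).\label{eq:modes}
\end{equation}
For \(0\le\tau<1\), let \(\chi(\tau)\) be the infimum of the cost over
systems of correlation \(\tau\).

\begin{theorem}[The rate beyond sphere packing]\label{thm:main}
Let \(X,p\) be the optimizers at \(s=1\). Put \(\tau_j=\tau(a_j(X)p_j)\) and
\[
 r_{\rm cr}=\Ec(1)+\lambda\sum_j\log(1-\tau_j),\qquad
 r_*=\Ec(1)-2\lambda\sum_j\chi(\tau_j).
\]
For all \(\lambda,r>0\),
\begin{equation}
 G\le\Cc\le\max\Bigl\{G,\ \frac2K\sum_j\chi(\tau_j)\Bigr\}.\label{eq:main}
\end{equation}
In particular \(\Cc=G\) whenever \(r\le r_*\). We always have
\(r_*>r_{\rm cr}\), and for \(r_{\rm cr}\le r\le r_*\),
\begin{equation}
 \Cc=\frac1{K\lambda}\max_{p\in\Pc}\min_{t\in[0,1)^K}
 \Bigl\{T(p,t)-\lambda\sum_j\log(1-t_j^2)-r\Bigr\}.\label{eq:line}
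\end{equation}
\end{theorem}

\begin{corollary}[A threshold for all channels]\label{cor:window}
For all \(K,C,\rho,r\), we have \(\Cc=G\) whenever
\[
 \lambda\ge\lambda_0+2+\tfrac14\log(1+\lambda_0).
\]
\end{corollary}

To compare with \cite[Th.~IV.2]{XZ}, let \(x_r\in(0,1)\) solve
\(x-1-\log x=r\), and put
\[
 c(g)=\frac{2\tau}{1+\tau}-\log(1+\tau),\qquad\tau=\tau(g).
\]
The explicit threshold there is \(\lambda_{\rm XZ}=r/c(\rho x_r)\). Since
\(c(g)\le g/4\) and \(x_r<e^{-r}\), it is at least \(4re^r/\rho\). Using
one block gives \(\lambda_0\le2(e^r-1)/(K\rho)\), so
\(\lambda_{\rm XZ}\ge2K\lambda_0\). Using equal powers gives
\(\lambda_0\le2(e^r/\det C)^{1/K}/\rho\). For \(K\ge2\) the quotient
\(\lambda_{\rm XZ}/\lambda_0\) therefore grows exponentially in \(r\).

Theorem~\ref{thm:main} includes every \(\lambda>\lambda_{\rm XZ}\).
Indeed \eqref{eq:one} below gives
\(r_{\rm cr}=J(X)+\lambda\sum_jc(a_j(X)p_j)\). If \(r\ge r_{\rm cr}\), then
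\(J(X)\le r\), so \(X\succeq x_rC\). Some \(p_j\ge1\), and hence
\(r\ge\lambda c(\rho x_r)\).

This section proves everything except the upper bound in
\eqref{eq:main}, which occupies Sections~\ref{sec:pairs}
and~\ref{sec:errors}.

\subsection{The adverse covariance and the coding bound}
The maximizing \(\xi\) in \eqref{eq:E} is the positive root of
\(g\xi^2+(1+s-g)\xi=1\), and it lies in \([1/(1+s),1]\). For \(s>0\) this
equation reads \(g=s/(1-\xi)-1/\xi\), so \(\xi\) increases strictly with
\(g\). With \(w=(1+s)\xi\), differentiation at the maximum gives
\begin{gather}
 \partial_ge_s=1-\xi,\qquad g\,\partial_ge_s=1+s-\xi^{-1},\label{eq:dg}\\
 \partial_se_s=\log\Bigl(1+\frac{g\xi^2}w\Bigr)=\log\frac s{(1+s)(1-\xi)},
 \quad e_s-s\,\partial_se_s=w-1-\log w+g(1-\xi)^2.\label{eq:ds}
\end{gather}
Thus \(e_s\) is increasing and strictly concave in \(g\), and convex in
\(\log g\). Also \(e_0=0\). At \(s=1\) we have \(\xi=(1+\tau(g))/2\), and
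\begin{equation}
 \begin{gathered}
 \partial_se_s(g)|_{s=1}=-\log(1-\tau(g))=e_1(g)-c(g),\\
 e_1(g)=\min_{0\le t<1}\{g(1-t)/2+2I(t)\},
 \end{gathered}\label{eq:one}
\end{equation}
with the minimum at \(t=\tau(g)\).

By strict concavity one allocation attains \(E(s,a)\). Hence \(E\) is
continuously differentiable for \(s>0\), with derivatives computed at that
allocation. For some \(\mu>0\) the allocation satisfies
\begin{equation}
 a_j(1-\xi_j)\le\mu,\quad\text{with equality if }p_j>0.\label{eq:kkt}
\end{equation}
Put \(B=s/[(1+s)\mu]\). Solving \eqref{eq:kkt} gives the water-filling
rule of \cite[Sec.~7.5]{Gallager},
\[
 p_j=\frac{(1+s)^2B(Ba_j-1)_+}{1+(1+s)(Ba_j-1)_+},\qquad
 \partial_sE=\sum_j\log\max\{1,Ba_j\}.
\]
A positive \(p_j\) increases strictly in both \(s\) and \(B\). Since
\(\sum_jp_j=K\), the level \(B\) decreases strictly in \(s\). So \(E(s,a)\) is
strictly concave in \(s\). Taking \(K=1\) shows the same for \(e_s(g)\),
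\(g>0\).

The minimization over \(X\) is geodesically convex, in the sense used for
covariance estimation in \cite{Wiesel}.

\begin{lemma}\label{lem:geo}
Let \(f\) on \((0,\infty)^K\) be differentiable, bounded below,
nondecreasing, and convex in the logarithms of its arguments. Then
\(J(X)+f(a(X))\) has exactly one stationary point, its global minimum.
\end{lemma}
\begin{proof}
A minimum exists because \(J\) has compact sublevel sets. Two distinct
positive definite matrices lie on a path \(X(v)=Se^{v\Delta}S^*\), with
\(S\) invertible and \(\Delta\ne0\) real diagonal. Each \(X(v)_{jj}\) is a
nonnegative combination of exponentials in \(v\), so its logarithm is
convex. The trace in \(J\) is strictly convex in \(v\), and the log
determinant is affine. The objective is thus strictly convex on the
path.
\end{proof}

The lemma applies to \(f=\lambda E(s,\cdot)\), since a maximum preserves
convexity. The minimizer \(X_s\) in \eqref{eq:G} is therefore unique.
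With its allocation \(p\) and roots \(\xi_j\) it satisfies
\begin{equation}
 X^{-1}=C^{-1}+\lambda\rho\diag\bigl(p_j(1-\xi_j)\bigr).\label{eq:stat}
\end{equation}
The function \(\Ec\) is a minimum of concave functions, so it is concave.
By uniqueness, \(\Ec'(s)=\lambda\,\partial_sE(s,a(X_s))\). Since
\(\Ec(0+)=0<r\), the maximum defining \(G\) is attained.

Freeze \(p\) and \(\xi\) at these values in \eqref{eq:ach}. The expression
in braces equals \(\Ec(s)\) at \(X_s\), and \(X_s\) is stationary for it by
\eqref{eq:stat}. Lemma~\ref{lem:geo} shows that the infimum is \(\Ec(s)\).
This proves \(\Cc\ge G\).

Freezing only \(p\) shows in the same way that the minimum over \(X\) and
the maximum over \(p\) may be interchanged in \(\Ec(s)\). By
\eqref{eq:one} and \eqref{eq:T}, the right side of \eqref{eq:line} is
then \((\Ec(1)-r)/(K\lambda)\). The derivative of \((\Ec(s)-r)/s\) has the
sign of \(r-\Ec(s)+s\Ec'(s)\). This quantity is nonincreasing and equals
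\(r-r_{\rm cr}\) at \(s=1\). So for \(r\ge r_{\rm cr}\) the maximum in
\eqref{eq:G} is at \(s=1\). Finally, \(r\le r_*\) implies
\(G\ge\frac2K\sum_j\chi(\tau_j)\). Both exact formulas thus follow from
\eqref{eq:main}.

\subsection{The length of the remaining interval}
Scaling the weights down lowers both quantities in \eqref{eq:modes}, so
\(\chi\) is nondecreasing and \(\chi(0)=0\). For \(0<\sigma\le\tau<1\),
\begin{equation}
 \chi(\tau)\le H\Bigl(\frac{\sigma^2}{4(1-\sigma^2)}\Bigr)
              +\frac12\log\frac{1-\sigma}{1-\tau}.\label{eq:KL}
\end{equation}
For \(\sigma=\tau\), use one mode of weight one with
\(\alpha_1=\sigma^2/[4(1-\sigma^2)]\). For \(\sigma<\tau\), give this mode
weight \(w\) and add a mode \(\alpha_2\to\infty\) of weight \(1-w\).
Correlation \(\tau\) requires \(w\to(1-\tau)/(1-\sigma)\). The eigenvalues
of \(A-uu^{\mathsf T}\) are \(0\) and \((1-w)\alpha_1+w\alpha_2\). Now
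\(H(\alpha)=\frac12\log\alpha+1+o(1)\) gives \eqref{eq:KL}. Its best value
over \(\sigma\) is the Kabatiansky--Levenshtein exponent.

The first term in \eqref{eq:KL} is
\((\frac12+o(1))\sigma^2\log(1/\sigma)\) as \(\sigma\downarrow0\). A small
\(\sigma\) therefore gives
\begin{equation}
 2\chi(\tau)<-\log(1-\tau),\qquad0<\tau<1,\label{eq:strict}
\end{equation}
which proves \(r_*>r_{\rm cr}\). The function \(\chi\) is also right
continuous. At zero this follows from \eqref{eq:strict}. Elsewhere,
slightly increase all the \(\alpha_l\) of a nearly optimal system.

\begin{proof}[Proof of Corollary~\ref{cor:window}]
We show that \(r\le r_*\). Take \(X,p,\tau_j\) from the theorem. Put
\(a=a(X)\) and \(y_j=a_jp_j(1-\tau_j)/2=2\tau_j/(1+\tau_j)\). By
\eqref{eq:stat}, \(X^{-1}\succ\diag(\lambda y_j/X_{jj})\). Testing this
inequality on the \(j\)th column of \(X\) gives \(y_j<1/\lambda\). Hence
\[
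 \frac1{1-\tau_j}=1+\frac{y_j}{2(1-y_j)}\le1+\frac1{2(\lambda-1)}
                 \le1+\frac1{2\lambda_0}.
\]
By \eqref{eq:kkt}, \(Ka_i(1-\tau_i)/2\le K\mu=\sum_jy_j\) for every \(i\).
Evaluating \eqref{eq:T} at this \(X\) and at ratio \(\lambda_0\) gives
\[
 r\le J(X)+\frac{K\lambda_0}2\max_ia_i
  \le J(X)+\Bigl(\lambda_0+\frac12\Bigr)\sum_jy_j .
\]
On the other side,
\(r_*=J(X)+\lambda\sum_j[y_j-2\chi(\tau_j)+2I(\tau_j)]\).

Consider an active block and drop its subscript. Put \(q=\sqrt{1-y}\) and
\(u=(1-q)^2/(4q)\). Then \(I(\tau)=\log(1+2u)\), and \eqref{eq:KL} at
\(\sigma=\tau\) gives \(\chi(\tau)\le\log(1+u)+u\log(1+1/u)\). Since
\(u\le y^2/[16(1-y)]\) and \(1+1/u\le16/y^2\),
\[
 2\chi(\tau)-2I(\tau)\le\frac{y^2}{4(1-y)}\log\frac4y
                     \le y\,\frac{\log4\lambda}{4(\lambda-1)}.
\]
For \(\lambda\ge2\) we have
\(\lambda\log(4\lambda)/(\lambda-1)\le\log(32\lambda)\). Therefore
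\[
 r_*-r\ge\Bigl(\lambda-\lambda_0-\tfrac12-\tfrac14\log(32\lambda)\Bigr)\sum_jy_j.
\]
The first factor increases with \(\lambda\). At the stated threshold
\(\lambda\le2(1+\lambda_0)\), so the factor is at least
\(\frac32-\frac14\log64>0\).
\end{proof}

\section{How many close pairs must a code contain?}\label{sec:pairs}
Let \(\nu_n\) be the law of one coordinate of a uniform point of the real
sphere \(S^{n-1}\). Its density is \(e^{-nI(t)+o(n)}\), uniformly on compact
subsets of \((-1,1)\). Write
\[
 \ell_\sigma(t)=I(\sigma)+\frac{\sigma(t-\sigma)}{1-\sigma^2}
\]
for the tangent to \(I\) at \(\sigma\). We have \(\ell_\sigma\le I\), and
\(\ell_\sigma(t)\) increases in \(\sigma\) for \(\sigma\le t\). Two points of
\((S^{n-1})^K\) have a vector \(t=(t_1,\ldots,t_K)\) of inner products.

\begin{theorem}[Close pairs on a product of spheres]\label{thm:pairs}
Fix \(\tau\in[0,1)^K\) and \(\delta>0\). For infinitely many \(n\), let a
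list of \(M\) points of \((S^{n-1})^K\) be given, with
\(\liminf n^{-1}\log M>\sum_j\chi(\tau_j)\). There are a vector \(t^*\) with
\(t_j^*\ge\tau_j\) for every \(j\) and a subsequence along which at least
\[
 M^2\exp\Bigl\{-n\sum_j\ell_{\tau_j}(t_j^*)-n\delta\Bigr\}
\]
ordered pairs of distinct indices have inner products \(t^*+o(1)\).
\end{theorem}

At \(t^*=\tau\) this is the count for a random code. If \(t^*\) is larger,
the greater pairwise error will make up for the smaller count.

\subsection{A kernel from Gaussian states}
A continuous function \(k\) on \([-1,1]\) is \emph{positive definite} if
\(k(\langle x,x'\rangle)\) is a positive semidefinite kernel on \(S^{n-1}\).

\begin{lemma}\label{lem:kernel}
Let \(0\le\tau<1\) and \(\chi'>\chi(\tau)\). For all large \(n\) there is a
positive definite function \(k\ge0\) such that
\begin{enumerate}
\item[(i)] \(k\le e^{n\chi'}\);
\item[(ii)] \(k(t)\le\exp\{n\max_{|\sigma|\le\tau}\ell_\sigma(t)+o(n)\}\),
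uniformly in \(t\);
\item[(iii)] \(k\,d\nu_n\) converges weakly to the unit mass at \(\tau\).
\end{enumerate}
\end{lemma}

We recall the facts needed about Gaussian states
\cite[Ch.~12]{Holevo}. Let \(V_1,V_2\) be real positive definite
\(m\times m\) matrices with
\(Y=V_2^{1/2}V_1V_2^{1/2}-\frac14\Id\succeq0\). There is a centered
Gaussian density operator on \(L^2(\R^m)\) with position covariance
\(V_1\), momentum covariance \(V_2\) and zero cross covariance. It is
unitarily equivalent to \(\bigotimes_l(1-\zeta_l)\zeta_l^{N_l}\). Here
\(N_l\) are the number operators and \(\zeta_l/(1-\zeta_l)^2\) are the
eigenvalues of \(Y\). Its entropy is \(\tr H(Y)\). Averaging it over a
centered Gaussian translation of position adds the covariance of that
translation to \(V_1\).

\begin{proof}
Choose a mode system of correlation \(\tau\) and cost below \(\chi'\). Put
\(V=(A+\frac14\Id)^{1/2}\) and \(v=V^{-1/2}u\). For \(x\in\R\), let
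\(\omega_x\) and \(\pi_x\) be the Gaussian states with covariances \((V,V)\)
and \((V-vv^{\mathsf T},V)\), translated by \(xv\). Their matrices \(Y\) are
\(A\) and \(A-uu^{\mathsf T}\). Their entropies \(S_\omega,S_\pi\) therefore
satisfy \(S_\omega-S_\pi<\chi'\). The state \(\omega=\omega_0\) is diagonal
in the number basis. For a standard normal \(Z\),
\begin{equation}
 \omega_x=\EE\,\pi_{Z+x}=\EE[e^{xZ-x^2/2}\pi_Z].\label{eq:average}
\end{equation}

For an operator \(B\), let \(\hat B\) be the matrix of
\(\omega^{-1/4}B\omega^{-1/4}\) in the number basis. For
\(\theta\in\R^m\) put \(U_\theta=\exp(\mathrm i\sum_l\theta_lN_l)\) and
\[
 \tau_\theta=\sum_lw_l\sqrt{\frac{\alpha_l}{\alpha_l+1/4}}\cos\theta_l
 \in[-\tau,\tau].
\]
We first show that
\begin{equation}
 \tr(\hat\omega_xU_\theta\hat\omega_{x'}U_\theta^*)=e^{xx'\tau_\theta}.
 \label{eq:exp}
\end{equation}
Both sides factor over modes, so take \(m=1\). Put
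\(b=(1-\zeta)\zeta^{-1/4}xv/\sqrt2\), and define \(b'\) from \(x'\) in the
same way. The expectation of \(\omega_x\) in the coherent state of
amplitude \(z\) is \((1-\zeta)\exp[-(1-\zeta)|z-xv/\sqrt2|^2]\). Hence
\[
 \sum_{i,i'}(\hat\omega_x)_{ii'}\frac{z_1^iz_2^{i'}}{\sqrt{i!\,i'!}}
 =\sqrt{1-\zeta}\,\exp\Bigl\{\sqrt\zeta\,z_1z_2+b(z_1+z_2)
                      -\frac{\sqrt\zeta\,b^2}{1-\zeta}\Bigr\}.
\]
The Hilbert--Schmidt product of two matrices is the \(L^2\) product of
their generating functions under independent \(\CN(0,1)\) variables
\(z_1,z_2\). Conjugation by \(U_\theta\) multiplies these variables by
\(e^{\pm\mathrm i\theta}\). The Gaussian integral equals
\(\exp[2bb'\cos\theta/(1-\zeta)]=\exp[xx'v^2\cos\theta/\sqrt\alpha]\),
which is \eqref{eq:exp}.

The same integral converges for complex \(x\). So
\(\hat\omega_x=\sum_ix^iB_i/i!\) in Hilbert--Schmidt norm, and
\eqref{eq:exp} gives
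\(\tr(B_iU_\theta B_{i'}U_\theta^*)=\delta_{ii'}\,i!\,\tau_\theta^i\).
By \eqref{eq:average}, the entries of \(B_i\) are the Hermite coefficients
of the entries of \(\hat\pi_x\). Thus
\(\hat\pi_x=\sum_i\mathrm{He}_i(x)B_i/i!\). Since \(\tau<1\), this series
converges in Hilbert--Schmidt norm, both locally uniformly and in
Gaussian mean square.

From now on let \(x\in\R^n\). Use the symbols
\(\pi_x,\omega,U_\theta\) for the tensor products over the \(n\)
coordinates, and \(N_l\) for the total number operators. Mehler's
formula gives
\begin{equation}
 \begin{gathered}
 \|\hat\pi_x^{1/2}U_\theta\hat\pi_{x'}^{1/2}\|_2^2
 =\tr(\hat\pi_xU_\theta\hat\pi_{x'}U_\theta^*)=\mathsf M_{\tau_\theta}(x,x'),\\
 \mathsf M_\sigma(x,x')=(1-\sigma^2)^{-n/2}
 \exp\frac{2\sigma\langle x,x'\rangle-\sigma^2(|x|^2+|x'|^2)}{2(1-\sigma^2)}.
 \end{gathered}\label{eq:mehler}
\end{equation}

We now truncate twice. Let \(\Pi\) project onto the eigenspaces of
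\(\omega\) with eigenvalue at least \(\exp(-nS_\omega-n^{2/3})\). Let
\(\varrho_x\) be the part of \(\pi_x\) with eigenvalues at most
\(\exp(-nS_\pi+n^{2/3})\). Chebyshev's inequality gives
\(\tr\omega\Pi\to1\) and \(\tr\varrho_x=\tr\varrho_0\to1\). Define
\[
 \mathsf K(x,x')=\tr(\hat\varrho_x\Pi\hat\varrho_{x'}\Pi),\qquad
 \mathsf K^+(x,x')=\tr(\hat\pi_x\Pi\hat\pi_{x'}\Pi)
                 =\|\hat\pi_x^{1/2}\Pi\hat\pi_{x'}^{1/2}\|_2^2 .
\]
The continuous kernel \(\mathsf K\) is the Gram kernel of the positive
semidefinite matrices \(\Pi\hat\varrho_x\Pi\preceq\Pi\hat\pi_x\Pi\). It is
therefore positive semidefinite, and \(0\le\mathsf K\le\mathsf K^+\).
Operator norms give
\begin{equation}
 \mathsf K\le\|\varrho_0\|\,\|\Pi\omega^{-1/2}\|^2
 \le\exp\{n(S_\omega-S_\pi)+2n^{2/3}\}.\label{eq:K1}
\end{equation}
The projection \(\Pi\) is a sum of \(O(n^m)\) joint eigenprojections of
\(N_1,\ldots,N_m\). Each is an average over \(\theta\) of \(U_\theta\) times a
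number of modulus one. By the triangle inequality and
\eqref{eq:mehler},
\begin{equation}
 \mathsf K\le\mathsf K^+\le O(n^{2m})\max_{|\sigma|\le\tau}\mathsf M_\sigma .
 \label{eq:K2}
\end{equation}

Next evaluate the kernels at independent standard normal vectors
\(Z,Z'\in\R^n\). Since \(\EE\hat\pi_Z=\omega^{1/2}\), the triangle
inequality gives
\[
 \EE\bigl(\sqrt{\mathsf M_\tau}-\sqrt{\mathsf K^+}\bigr)^2
 \le\EE\|\hat\pi_Z^{1/2}(\Id-\Pi)\hat\pi_{Z'}^{1/2}\|_2^2
 =\tr\omega(\Id-\Pi)\to0 .
\]
Cauchy--Schwarz against \(\omega^{1/2}\) gives
\(\EE\mathsf K=\|\Pi(\EE\hat\varrho_Z)\Pi\|_2^2\ge(\EE\tr\Pi\varrho_Z)^2\).
The last expression tends to one, because
\(\EE\tr\Pi\varrho_Z\ge\tr\Pi\omega-(1-\tr\varrho_0)\). Together with
\(\mathsf K\le\mathsf K^+\) and \(\EE\mathsf M_\tau=1\), this proves
\begin{equation}
 \EE|\mathsf K-\mathsf M_\tau|\to0.\label{eq:K3}
\end{equation}

Finally let \(O\) be an independent Haar orthogonal matrix, and let
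\(\psi\) be the indicator of \(\{x:||x|^2-n|\le n^{2/3}\}\). For unit
vectors \(x,x'\) set
\[
 k(\langle x,x'\rangle)=\EE[\psi(Z)\psi(Z')\,\mathsf K(|Z|Ox,|Z'|Ox')].
\]
This function is nonnegative and positive definite. Bounds
\eqref{eq:K1} and \eqref{eq:K2} give (i) and (ii). The function
\(\mathsf M_\tau\) is the density of two normal vectors of correlation
\(\tau\) relative to independent ones, so \eqref{eq:K3} gives (iii).
\end{proof}

\subsection{Closeness in all blocks at once}\label{sec:all}
We weight each pair by a product of these kernels. A small tilt
concentrates the weight at one vector of inner products, whose
coordinates can then be examined separately.

Let \(P_m\) be the Gegenbauer polynomials for \(S^{n-1}\) with
\(P_m(1)=1\), and let \(d_m\) be the dimension of the spherical harmonics
of degree \(m\). Each \(P_m\) is positive definite. Every positive definite
\(f\) is a uniformly convergent sum \(\sum_mc_md_mP_m\) with
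\(c_m=\int fP_m\,d\nu_n\ge0\) \cite{Schoenberg}. Write
\(\langle\cdot\rangle\) for the average over all \(M^2\) ordered pairs. If
\(F\) is a positive semidefinite matrix on the list, the Schur product
theorem gives
\begin{equation}
 \langle FP_m(t_j)\rangle\ge0,\qquad
 \langle Ff(t_j)\rangle\ge\langle F\rangle\int f\,d\nu_n.\label{eq:delsarte}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Choose \(\chi_j'>\chi(\tau_j)\) with sum below \(\liminf n^{-1}\log M\).
Take \(k_j\) from Lemma~\ref{lem:kernel}, and for \(\beta\in\R^K\) put
\[
 Z_n(\beta)=\Bigl\langle e^{n\beta\cdot t}\prod_jk_j(t_j)\Bigr\rangle .
\]
For \(\beta\ge0\), repeated use of \eqref{eq:delsarte} and (iii) gives
\(Z_n(\beta)\ge Z_n(0)\ge1-o(1)\). The convex functions
\(n^{-1}\log Z_n\) are uniformly Lipschitz, and they are bounded at zero
by (i). Along a subsequence they converge to a convex function
\(\Lambda\).

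Choose a point \(\beta\in(0,\infty)^K\) at which \(\Lambda\) is
differentiable. Take it so small that \(\sum_j\beta_j<\delta\) and
\(\sum_j(\chi_j'+\beta_j)<\liminf n^{-1}\log M\). Put
\(t^*=\nabla\Lambda(\beta)\). By Chernoff's inequality, pairs with
\(t=t^*+o(1)\) carry a fraction \(1-o(1)\) of \(Z_n(\beta)\).

We claim that \(t_j^*\ge\tau_j\). Fix \(j\), write \(k=k_j\), and put
\(F=e^{n\beta\cdot t}\prod_{i\ne j}k_i(t_i)\). This matrix is positive
semidefinite with nonnegative entries, and
\(Z_n(\beta)=\langle Fk\rangle\). Since \(\langle Fk\,t_j\rangle\ge0\), we
have \(t_j^*\ge0\). Suppose that \(t_j^*<\tau_j\), and fix
\(\eta_0\in(t_j^*/\tau_j,1)\).

Expand \(k=\sum_mc_md_mP_m\). Here \(0\le c_m\le\int k\,d\nu_n\le2\) for
large \(n\). Let \(\eta\) be uniform on \([-\eta_0,\eta_0]\), and put
\(\gamma_m=\EE P_m(\eta)\) and \(\bar k=\sum_m\gamma_mc_md_mP_m\). By the
product formula for Gegenbauer polynomials, \(\bar k\,d\nu_n\) is the
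distribution of
\[
 \eta t'+u\sqrt{(1-\eta^2)(1-t'^2)},
\]
where \(t'\) has measure \(k\,d\nu_n\), \(u\) has law \(\nu_{n-1}\), and the
three variables are independent. In particular \(\bar k\ge0\). Almost all
the mass of \((t',u)\) is near \((\tau_j,0)\). There the displayed function
of \(\eta\) has derivative at most two in modulus, and its range covers a
fixed neighborhood of \(t_j^*\). On that neighborhood the Lebesgue
density of \(\bar k\,d\nu_n\) is bounded below by a positive constant. So
\(\bar k\ge e^{nI-o(n)}\ge e^{-o(n)}k\) there, by (ii). It follows that
\begin{equation}
 \langle F\bar k\rangle\ge e^{-o(n)}\langle Fk\rangle.\label{eq:smooth}
\end{equation}

On the other hand, this averaging damps high degrees. Laplace's formula
\(P_m(\eta)=\EE(\eta+\mathrm iu\sqrt{1-\eta^2})^m\), with expectation
over \(u\), gives
\[
 |\gamma_m|\le\Pr(|u|>1/2)+[(1+3\eta_0^2)/4]^{m/2}.
\]
For each \(\epsilon>0\) there is thus \(\kappa>0\) with
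\(|\gamma_m|\le e^{-\kappa n}\) for all \(m\ge\epsilon n\) and large \(n\).
Since \(0\le\langle FP_m\rangle\le\langle F\rangle\),
\[
 \langle F\bar k\rangle\le2\binom{n+\lfloor\epsilon n\rfloor}n\langle F\rangle
                         +e^{-\kappa n}\langle Fk\rangle .
\]
Combine this with \eqref{eq:smooth} and let \(\epsilon\downarrow0\). We
obtain \(\langle F\rangle\ge e^{-o(n)}Z_n(\beta)\). For \(h>0\),
\eqref{eq:delsarte} and (iii) now give
\[
 \langle Fk\,e^{nht_j}\rangle\ge\langle F\rangle\int k(t')e^{nht'}d\nu_n(t')
 \ge e^{nh\tau_j-o(n)}Z_n(\beta).
\]
Hence \(t_j^*=\partial_j\Lambda(\beta)\ge\tau_j\). This contradiction
proves the claim.

By (i) and the choice of \(\beta\), pairs of equal indices contribute
\(o(1)\) to \(Z_n(\beta)\). Pairs of distinct indices with \(t=t^*+o(1)\)
therefore contribute at least \(1/2\). By (ii) and the claim, each has
weight at most \(\exp\{n\sum_j[\ell_{\tau_j}(t_j^*)+\beta_j]+o(n)\}\).
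This gives the stated count.
\end{proof}

\section{From close pairs to decoding errors}\label{sec:errors}
We first hold the gains fixed. In real coordinates the channel is
\(y=x+z\), with \(z\) standard normal and \(x=(x_1,\ldots,x_K)\) divided into
blocks. Write \(W(y|x)\) for its density and \(P_e\) for the average error
under maximum likelihood decoding.

\begin{proposition}[A converse at fixed gains]\label{prop:fixed}
Let \(g\in[0,\infty)^K\), \(t\in[0,1)^K\) and \(Q>2\sum_j\chi(t_j)\).
Consider codes with \(x_j\in\R^{2L}\), \(|x_j|^2\le2L(g_j+o(1))\) and
\(\liminf L^{-1}\log M\ge Q\). Then
\(\mathsf E=\limsup(-L^{-1}\log P_e)\) satisfies
\begin{equation}
 \mathsf E\le\sum_jg_j(1-t_j)/2.\label{eq:mindist}
\end{equation}
If also \(t_j\le\tau(g_j)\) for every \(j\), then
\begin{equation}
 \mathsf E\le\max\Bigl\{\max_{0\le s\le1}\Bigl[\sum_je_s(g_j)-sQ\Bigr],\
 \sum_j\Bigl[\frac{g_j(1-t_j)}2+2I(t_j)\Bigr]-Q\Bigr\}.\label{eq:fixed}
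\end{equation}
\end{proposition}

\subsection{When the union bound is tight}
Pairwise error events may overlap. The next lemma shows that heavy
overlap itself forces an error probability at least as large as that at
the critical rate. Words are distinguished by their message indices.

\begin{lemma}\label{lem:union}
Fix \(g\in(0,\infty)^K\). Consider codes of size \(M\ge2\) with
\(x_j\in\R^n\) and \(|x_j|^2=ng_j\). Put
\(U_x=\sum_{x'\ne x}e^{-|x-x'|^2/8}\) and \(U=M^{-1}\sum_xU_x\). If
\(U_x\le n^2U\) for every word, then
\[
 P_e\ge e^{-o(n)}\min\Bigl\{U,\ \exp\Bigl[-\frac n2\sum_jc(g_j)\Bigr]\Bigr\}.
\]
\end{lemma}
\begin{proof}
Draw distinct words \(x,x'\) with probability \(e^{-|x-x'|^2/8}/(MU)\).
Put \(y=(x+x')/2+z\), with \(z\) an independent standard normal vector. The
joint density is \(\sqrt{W(y|x)W(y|x')}/(MU)\). All probabilities below
refer to this law. Let \(q_y\) be the distribution on words proportional
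to \(\sqrt{W(y|\cdot)}\). Given \(y\), the pair consists of two independent
draws from \(q_y\) conditioned to be distinct. Let \(\hat x(y)\) be the
maximum likelihood word, and put \(q^*=q_y(\hat x(y))=\max q_y\). Passing
to subsequences, we need only treat two cases.

Suppose first that \(\Pr(q^*>1/n)\ge1/n\). Given \(y\), the event
\(x'=\hat x(y)\) has probability
\(q^*(1-q^*)/(1-\sum q_y^2)\ge q^*/2\). Its total probability is thus at
least \(1/(2n^2)\). The ratio
\(\log[W(y|x')/W(y|x)]=\langle z,x'-x\rangle\) exceeds \(n^{2/3}\) with
probability \(o(n^{-2})\). On the rest of the event \(x\ne\hat x(y)\), so
\[
 \frac1{4n^2}\le\frac{e^{n^{2/3}}}{MU}\int\sum_{x\ne\hat x(y)}W(y|x)\,dy
              =\frac{e^{n^{2/3}}P_e}U .
\]

Suppose instead that \(\Pr(q^*>1/n)<1/n\). Then
\(\Pr(x=\hat x(y))\le2/n\). We bound the divergence of the law of
\((x,y)\) from the true channel law. Put
\[
 t_j=\frac{\EE\langle x_j,x_j'\rangle}{ng_j},\qquad
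 b_j=\frac{\EE|x_j-x_j'|^2}{8n}=\frac{g_j(1-t_j)}4,
\]
and assume that these converge. When \(q^*\le1/n\), the law of the pair
given \(y\) is within \(1/n\) of \(q_y\otimes q_y\) in total variation. The
law of \(x'\) given \((x,y)\) is then within \(1/n\) of \(q_y\). All words have
squared norm \(O(n)\). Consequently
\[
 \EE\bigl|x_j'-\EE[x_j'\mid x,y]\bigr|^2=\tfrac12\EE|x_j-x_j'|^2+O(1)=4nb_j+O(1).
\]
The score of the density of \(y\) given \(x\) is \(-\EE[z\mid x,y]\), and
\(z+x'/2\) is a function of \((x,y)\). The conditional Fisher information
in block \(j\) is therefore
\[
 \mathcal F_j=\EE\bigl|\EE[z_j\mid x,y]\bigr|^2
 =n-\tfrac14\EE\bigl|x_j'-\EE[x_j'\mid x,y]\bigr|^2=n(1-b_j)+O(1).
\]

The vector \(y_j-(1+t_j)x_j/2=z_j+(x_j'-t_jx_j)/2\) is also a function of
\((x,y)\). Its mean inner product with \(z_j\) is \(n\), and its mean squared
norm is \(n[1+b_j(1+t_j)]\). In the limit, Cauchy--Schwarz gives
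\[
 (1-b_j)[1+b_j(1+t_j)]\ge1 .
\]
Either \(t_j=1\), or this inequality reduces to \(g_j(1-t_j^2)\le4t_j\). In
both cases \(t_j\ge\tau(g_j)\), so
\(b_j\le\tau(g_j)/(1+\tau(g_j))<1/2\).

By Stam's inequality \cite{Stam}, a density on \(\R^N\) with Fisher
information \(\mathcal F\) has entropy at least
\(\frac N2\log(2\pi e^2)-\mathcal F/2\). Apply this given \(x\), after
multiplying block \(j\) by \(\sqrt{1-b_j}\). We obtain
\[
 h(y\mid x)\ge\frac n2\sum_j\log\frac{2\pi e}{1-b_j}-o(n).
\]
Also \(\EE|y_j-x_j|^2=n(1+2b_j)\), and each word has probability
\(U_x/(MU)\le n^2/M\). The divergence of the law of \((x,y)\) from
\(W(y|x)/M\) is thus at most
\[
 \frac n2\sum_j[2b_j+\log(1-b_j)]+o(n)\le\frac n2\sum_jc(g_j)+o(n),
\]
because \(2b+\log(1-b)\) increases on \([0,1/2]\). By data processing for
the error event, the same divergence is at least
\((1-2/n)\log(1/P_e)-\log2\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
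Pass to a subsequence on which \(\mathsf E\) is a limit. Both bounds are
continuous in \(g\), and increasing \(g\) preserves the hypotheses. We may
therefore increase every \(g_j\) slightly. Append one real coordinate to
each block so that \(|x_j|^2=ng_j>0\), with \(n=2L+1\). The extra outputs
can only help the decoder. Keep the messages of smallest error, at most
half of them, so that \(L^{-1}\log M\to Q\). Each has error at most twice
the original average.

Theorem~\ref{thm:pairs} supplies two of these words with
\(|x-x'|^2\le2n\sum_jg_j(1-t_j)+o(n)\). Any test between them has error at
least \(\exp[-|x-x'|^2/8-o(n)]\). This proves \eqref{eq:mindist}.

For \eqref{eq:fixed}, suppose first that
\(Q>\sum_j\partial_se_s(g_j)|_{s=1}\). The inner maximum is then attained
at some \(s_0<1\). For \(s>s_0\), use the sphere-packing channel
\(y_j=\xi_jx_j+\sqrt{w_j}z_j\), as in \cite[Sec.~IV-C]{XZ}. By
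\eqref{eq:ds} its mutual information is at most
\(\frac n2\sum_j\partial_se_s(g_j)\), and this sum is below \(Q\). Fano's
inequality bounds its error below by a positive constant. Given any
message, its log likelihood relative to \(W\) has mean
\(\frac n2\sum_j(e_s-s\,\partial_se_s)(g_j)\) and variance \(O(n)\). A change
of measure gives \(\mathsf E\le\sum_j(e_s-s\,\partial_se_s)(g_j)\). Let
\(s\downarrow s_0\) to obtain the first entry of \eqref{eq:fixed}.

Otherwise \eqref{eq:one} gives \(\sum_jc(g_j)\le\sum_je_1(g_j)-Q\). For a
subcode \(\mathcal S\), let \(\Sigma(\mathcal S)\) be the sum of
\(e^{-|x-x'|^2/8}\) over its ordered pairs of distinct words. Choose
\(\mathcal S\), with at least two words, to minimize
\(\Sigma(\mathcal S)/|\mathcal S|^{n^2}\). All these sums lie between
\(e^{-O(n)}\) and \(e^{O(n)}\), so \(|\mathcal S|\ge M/2\) for large \(n\).
Passing to \(\mathcal S\) at most doubles \(P_e\). Deleting a word \(x\) from
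\(\mathcal S\) and using minimality gives
\(\Sigma-2U_x\ge\Sigma(1-n^2/|\mathcal S|)\). Hence \(\mathcal S\) satisfies
the hypothesis of Lemma~\ref{lem:union}.

Apply Theorem~\ref{thm:pairs} to \(\mathcal S\). Along a subsequence,
\[
 -L^{-1}\log U\le\sum_j\Bigl[\frac{g_j(1-t_j^*)}2+2\ell_{t_j}(t_j^*)\Bigr]
                 -Q+2\delta+o(1).
\]
The \(j\)th term has slope \(2t_j/(1-t_j^2)-g_j/2\le0\) in \(t_j^*\), because
\(t_j\le\tau(g_j)\). Since \(t_j^*\ge t_j\) in every block, we may replace
\(t^*\) by \(t\). The lemma and \(\delta\downarrow0\) finish the proof.
\end{proof}

\subsection{Restoring the fading and the total energy constraint}
Let \(R>0\) be achievable with profile \(p\). Fix \(X\succ0\) and put
\(a=a(X)\). For \(\eta>0\), the event that \(a_j(X_d)<a_j+\eta\) for all \(j\)
has probability at least \(e^{-dJ(X)-o(d)}\). On it the channel is a
degraded version of the one with gains \(a_j+\eta\). Let
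\(\eta\downarrow0\). We obtain
\begin{equation}
 r\le J(X)+\lambda\overline{\mathsf E},\label{eq:restore}
\end{equation}
where \(\overline{\mathsf E}\) is either applicable bound of
Proposition~\ref{prop:fixed} at \(g_j=a_jp_j\) and \(Q=KR\).

The profile need not be optimal, and its correlations \(\tau(a_jp_j)\)
may be too large for the proposition. Let \(p^a\) attain \(E(1,a)\), put
\(\tau_j^a=\tau(a_jp_j^a)\), and suppose that
\(KR>2\sum_j\chi(\tau_j^a)\). Choose
\(t_j=\min\{\tau_j^a,\tau(a_jp_j)\}\). This vector is admissible in
\eqref{eq:fixed}. By \eqref{eq:one} and then \eqref{eq:kkt},
\[
 \sum_j\Bigl[\frac{a_jp_j(1-t_j)}2+2I(t_j)\Bigr]
 \le\sum_j\Bigl[\frac{a_jp_j(1-\tau_j^a)}2+2I(\tau_j^a)\Bigr]\le E(1,a).
\]
Thus, whatever the profile,
\begin{equation}
 KR>2\sum_j\chi(\tau_j^a)\quad\Longrightarrow\quad
 r\le J(X)+\lambda\max_{0\le s\le1}[E(s,a)-sKR].\label{eq:key}
\end{equation}

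Let \(s^*\) attain \(G\), and take \(X=X_{s^*}\). Optimality of \(s^*\) gives
\(\partial_sE(s^*,a)\ge KG\), with equality if \(s^*<1\). By strict
concavity, \(s^*>0\) is the only maximizer of \(E(s,a)-sKG\) on \([0,1]\). The
expression on the right of \eqref{eq:key} therefore equals \(r\) at
\(R=G\), and it is strictly smaller for \(R>G\). An achievable \(R>G\) must
then satisfy \(KR\le2\sum_j\chi(\tau_j^a)\). If \(s^*<1\) this is
impossible, because \eqref{eq:strict} and \eqref{eq:one} give
\[
 2\sum_j\chi(\tau_j^a)\le\partial_sE(1,a)\le\partial_sE(s^*,a)=KG .
\]
If \(s^*=1\), then \(\tau_j^a=\tau_j\). This proves the upper bound in
\eqref{eq:main} and completes Theorem~\ref{thm:main}.

The argument also works with \(\Pc\) replaced by the single profile \(p\).
Then \(p^a=p\), condition \eqref{eq:kkt} is not needed, and \(G\) can only
decrease. So if \(X\) solves \eqref{eq:stat} at \(s=1\) for this \(p\), then
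\begin{equation}
 R\le\max\Bigl\{G,\ \frac2K\sum_j\chi\bigl(\tau(a_j(X)p_j)\bigr)\Bigr\}.
 \label{eq:single}
\end{equation}

\section{What happens in the remaining interval?}\label{sec:rest}
Close to \(\lambda_0\) it pays to remove the closest pairs from a random
code. Define
\begin{equation}
 G_{\rm ex}=\max_{p\in\Pc}\min_{t\in[0,1)^K}
 \frac1K\Bigl\{2\sum_jI(t_j)+\frac{[T(p,t)-r]_+}\lambda\Bigr\}.\label{eq:ex}
\end{equation}

\begin{theorem}[Bounds at every ratio]\label{thm:rest}
For all \(K,C,\rho,r,\lambda\),
\[
 \max\{G,G_{\rm ex}\}\le\Cc\le\max\{G,\ G_{\rm ex}+0.56\}.
\]
Fix \(K,C,\rho,r\). Let \(p^0\) maximize \(T(p,0)\) at ratio \(\lambda_0\), and
put \(\epsilon=1-\lambda_0/\lambda\). As \(\lambda\downarrow\lambda_0\),
\begin{equation}
 (1-o(1))\frac{K\epsilon^2}{|p^0|^2}\le\Cc\le
 (1+o(1))\frac{K\epsilon^2}{|p^0|^2}\log\frac1\epsilon.\label{eq:open}
\end{equation}
\end{theorem}

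The coefficients in \cite[Cor.~IV.4]{XZ} are \(1/K\) for the lower bound
and \(1\) for the upper bound. Both are replaced here by
\(K/|p^0|^2\in[1/K,1]\).

\begin{proof}
Let \(0<R<G_{\rm ex}\), and take the maximizing \(p\). Draw
\(\lceil e^{KLR}\rceil\) words with block energies \(Lp_j\) and independent
uniform directions. For each word, sum
\(\min\{1,e^{-d[T(p,t_+)-r]}\}\) over the other words, where \(t_+\) is the
positive part of the vector of inner products. The mean of this sum is
at most \(\exp[KL(R-G_{\rm ex})+o(L)]\). In some code half the words thus
have sum below one. Keep them. None of their terms is truncated, and
\(T(p,t)\ge T(p,t_+)\). The union bound gives error at most
\(e^{-dr+o(d)}\).

For the converse, let \(R\) have profile \(p\). We first note that
\begin{equation}
 T(p,t)\le r\quad\Longrightarrow\quad KR\le2\sum_j\chi(t_j).\label{eq:dist}
\end{equation}
Otherwise right continuity lets us increase every \(t_j\) slightly, so that
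\(T(p,t)<r\) and still \(KR>2\sum_j\chi(t_j)\). This contradicts
\eqref{eq:restore} with \eqref{eq:mindist}, at the minimizer in
\eqref{eq:T}.

Now let \(t\) attain the inner minimum in \eqref{eq:ex} for this \(p\). If
\(T(p,t)\le r\), use \eqref{eq:dist}. If \(T(p,t)>r\), let \(X\) be the
minimizer in \eqref{eq:T}. The first-order conditions in \(t\) give
\(t_j=\tau(a_j(X)p_j)\), so \(X\) solves \eqref{eq:stat} and
\eqref{eq:single} applies. In both cases
\(R\le\max\{G,\frac2K\sum_j\chi(t_j)\}\), while
\(\frac2K\sum_jI(t_j)\le G_{\rm ex}\). On \([0,1/2]\), \eqref{eq:strict} gives
\(2\chi-2I\le\log(3/2)\). On \([1/2,1)\), \eqref{eq:KL} with \(\sigma=1/2\)
gives \(2\chi-2I\le2H(1/12)<0.56\).

For \eqref{eq:open}, put
\(f(q)=\log\det(\Id+\frac{\lambda_0\rho}2C\diag q)\), so that
\(T(p,t)=f(q)\) with \(q_j=p_j(1-t_j)/(1-\epsilon)\). The function \(f\) is
strictly concave. Its maximum on \(\Pc\) is \(f(p^0)=r\), and its partial
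derivatives at \(p^0\) equal some \(\mu_0>0\) on the active blocks.

Take \(p=p^0\) in \eqref{eq:ex}. The choice \(t_j=\epsilon\) shows that the
minimum is \(O(\epsilon^2)\). A minimizer therefore has \(|t|=O(\epsilon)\)
and \(T-r\le O(\epsilon^2)\). Since
\(T-r=\mu_0(K\epsilon-p^0\cdot t)+O(\epsilon^2)\), Cauchy--Schwarz gives
\(|t|\ge(1-o(1))K\epsilon/|p^0|\). Now \(2I(t_j)\ge t_j^2\) proves the lower
bound.

By \eqref{eq:dist}, every profile of a positive rate has \(T(p,0)>r\).
Such profiles tend to \(p^0\) as \(\epsilon\downarrow0\). Fix \(\delta>0\) and
take \(t=(1+\delta)K\epsilon\,p^0/|p^0|^2\). Expanding \(f\) at \(p\) gives
\(T(p,t)\le r-\delta\mu_0K\epsilon+o(\epsilon)<r\). Apply \eqref{eq:dist}
and \eqref{eq:KL}, and let \(\delta\downarrow0\).
\end{proof}

\subsection{Can the logarithm be removed?}
Let \(N(n,\epsilon)\) be the largest number of unit vectors in \(\R^n\) with
pairwise inner products at most \(\epsilon\). Put
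\(R_{\rm sph}(\epsilon)=\liminf_nn^{-1}\log N(n,\epsilon)\). The bound of
\cite{KL} is of order \(\epsilon^2\log(1/\epsilon)\), and we know of no
upper bound of smaller order.

\begin{proposition}\label{prop:barrier}
Take \(K=1\), \(r=\log2\) and \(\rho\downarrow0\), so that
\(\lambda_0=2/\rho\to\infty\). Suppose that \(\Cc=G\) at
\(\lambda=\lambda_0+h\), where \(0<h=o(\lambda_0)\). Then
\(R_{\rm sph}(\epsilon)\le25h\epsilon^2\) at \(\epsilon=1/(10\lambda_0)\), for
all large \(\lambda_0\).
\end{proposition}
\begin{proof}
At \(s=1\), equation \eqref{eq:stat} reads
\(X^{-1}=1+(\lambda/\lambda_0)(1-\tau)\), with \(\tau=\tau(\rho X)\). Thus
\(X\to1/2\) and \(\tau\sim1/(4\lambda)\). It follows that
\begin{align*}
 \Ec(1)=T(1,\tau)+2\lambda I(\tau)
   &=\log(1+\lambda/\lambda_0)-\frac{1+o(1)}{16\lambda},\\
 T(1,\epsilon)&=\log(1+\lambda/\lambda_0)-\frac{1+o(1)}{20\lambda}.
\end{align*}
Also \(r_{\rm cr}\to r-1/4\), so
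\(G=(\Ec(1)-r)/\lambda\le h/(2\lambda_0^2)\). A spherical code and the union
bound give
\(\Cc\ge\min\{2R_{\rm sph}(\epsilon),(T(1,\epsilon)-r)/\lambda\}\). The second
entry exceeds \(G\). Hence \(\Cc=G\) forces \(2R_{\rm sph}(\epsilon)\le G\).
\end{proof}

Replacing the logarithm in Corollary~\ref{cor:window} by any
\(o(\log\lambda_0)\) would therefore prove
\(R_{\rm sph}(\epsilon)=o(\epsilon^2\log(1/\epsilon))\).

\section{How large is the new range?}\label{sec:numeric}
Table~\ref{tab:range} evaluates the thresholds for the two channels of
\cite[Sec.~VI-A]{XZ}. The first has \(K=1\), \(\rho=3\) and \(r=0.2\). The
second has \(K=3\), \(C_{12}=C_{23}=17/20\), \(C_{13}=1/2\), \(\rho=0.1\) and
\(r=\log(15/4)-14/15\). No proof depends on these values.

\begin{table}[htb]
\centering
\caption{Approximate length ratios. The column \(r=r_*\) uses the
one-mode bound \eqref{eq:KL} in place of \(\chi\).}\label{tab:range}
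\begin{tabular}{lrrrr}
\toprule
Channel&\(\lambda_0\)&\(r=r_*\)&\(r=r_{\rm cr}\)&\(\lambda_{\rm XZ}\)\\
\midrule
One block&0.15&0.42&0.55&0.95\\
Three blocks&2.92&3.19&5.63&44.20\\
\bottomrule
\end{tabular}
\end{table}

Each middle entry is a scalar root. Let \(m\) blocks be active, with
common increment \(D\) in \eqref{eq:stat}. The determinant in
\eqref{eq:T} is \(\Delta(D)=1+D\) for the first channel. For the second,
\eqref{eq:kkt} holds at both roots with the center unused, and
\(\Delta(D)=(1+3D/2)(1+D/2)\). An active block has
\(X_{jj}=\Delta'/(m\Delta)\). We put \(\tau=\tau(\rho KX_{jj}/m)\) and
\(\lambda=2mD/[\rho K(1-\tau)]\), and use
\[
 r_{\rm cr}=\log\Delta-m\lambda\log(1+\tau),\qquad
 r_*=\log\Delta-2m\lambda[\chi(\tau)-I(\tau)].
\]
For three blocks, the distance between the positive-rate boundary and
the threshold for the exact formula falls from about \(41.3\) to about
\(0.27\).

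\section{Conclusion}
Random coding against one adverse covariance is optimal at all ratios
more than \(2+\frac14\log(1+\lambda_0)\) above the positive-rate boundary.
Beyond the sphere-packing range the rate is a log-determinant formula,
because no code can avoid pairs that are close in every block. Inside
the remaining interval the exact rate is still unknown. Reducing the
order of that interval requires a new bound for nearly orthogonal
vectors, even for a single fading block.

\end{document}
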